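\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\io}{\int_0^1}

\begin{document}

\title{Boundedness in the fully parabolic quasilinear one-dimensional Keller--Segel system via the dissipation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Bieganowski, Cie\'slak, Fujie and Senba that solutions of the one-dimensional fully parabolic Keller--Segel system with critical diffusion are bounded, whatever their mass. We show that the dissipation rate $D$ of the classical Lyapunov functional satisfies $D'\le KD(1+D)$, with $K$ depending only on the mass. Since $D$ is integrable in time, it is bounded, and it controls the solution pointwise. The proof needs no upper bound on the diffusion, and it also gives global existence.
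\end{abstract}

\section{Introduction}

This paper concerns the absence of a critical mass in the one-dimensional quasilinear Keller--Segel system. In dimension $n\ge2$ the diffusion $a(u)=(1+u)^{1-2/n}$ is the borderline one, for which the occurrence of blowup depends on the mass. Its counterpart for $n=1$ is $a(u)=(1+u)^{-1}$. For $a(u)=(1+u)^{-p}$ on an interval, solutions are bounded if $p<1$, see \cite{BCMR}, while for $p>1$ examples of blowup were constructed, under additional restrictions, in \cite{CL1}. For $p=1$, however, all solutions are bounded. Cie\'slak and Lauren\c{c}ot \cite{CL2} discovered this for the J\"ager--Luckhaus simplification. For the fully parabolic system, global existence is due to Cie\'slak and Fujie \cite{CF1}, and boundedness to Bieganowski, Cie\'slak, Fujie and Senba \cite{BCFS}.

The proof in \cite{BCFS} couples the classical Lyapunov functional with a second functional,
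\[
\mathcal F(u)=\frac12\io\frac{a(u)^2}{u}u_x^2\,dx-\io u\int_1^u a(s)\,ds\,dx,
\]
whose evolution is computed in \cite{CF1}. As $\mathcal F$ has no sign and its evolution identity has a source term, a chain of further estimates is required, including exponentially weighted space-time bounds. Cie\'slak, Fujie and Hosono \cite{CFH} later shortened part of the derivation of the identity for $\mathcal F$. Cao and Fuest \cite{CaoFuest} proved boundedness for other critical systems by means of an $\varepsilon$-regularity criterion. Their fully parabolic result for large mass requires a bounded sensitivity, so it does not cover the system studied here.

Our purpose is to prove the theorem of \cite{BCFS} using only the classical Lyapunov functional and its first two time derivatives. The problem is
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t=(a(u)u_x-uv_x)_x & \text{in } (0,T)\times(0,1),\\
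v_t=v_{xx}-v+u & \text{in } (0,T)\times(0,1),\\
u_x=v_x=0 & \text{on } (0,T)\times\{0,1\},\\
u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0 & \text{in } (0,1),
\end{array}\right.
\end{equation}
with $a:[0,\infty)\to(0,\infty)$. The hypotheses made in \cite{BCFS} are
\begin{enumerate}
\item[(A0)] $a\in C[0,\infty)\cap C^2(0,\infty)$,
\item[(A1)] $\sup_{s\ge0}sa(s)<\infty$,
\item[(A2)] $\Lambda(r):=\int_1^r a(s)\,ds\to\infty$ as $r\to\infty$.
\end{enumerate}
We shall not need (A1).

\begin{theo}\label{main}
Let $a$ satisfy {\rm(A0)} and {\rm(A2)}, and let $u_0,v_0\in W^{1,\infty}(0,1)$ be nonnegative. Then the classical solution $(u,v)$ of \eqref{eq} is global, and $u$ and $v$ are bounded on $[0,\infty)\times[0,1]$.
\end{theo}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.2]{BCFS}, and in particular the critical case $a(u)=(1+u)^{-1}$. It treats the subcritical diffusions at the same time.
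\end{rem}

Section 2 recalls the local theory and the Lyapunov functional $L$, which is bounded below. In Section 3 we differentiate the dissipation rate $D=-L'$. The main observation is that the terms which cannot be estimated by $D$ complete a square of the right sign. Consequently $\log(1+D)+KL$ is nonincreasing for a constant $K$ that does not depend on $a$. Section 4 deduces the theorem, and Section 5 treats the parabolic-elliptic system.

Several ingredients are borrowed. Differentiating a dissipation rate is the idea of Bakry and \'Emery \cite{BE}; for nonlinear diffusion see \cite{CJMTU}. We do the computation through a momentum equation for the velocity of the cells, following the known link between nonlinear diffusion and pressureless Navier--Stokes flow, see \cite{Haspot}. The resulting formula \eqref{kin} is an analogue of \cite[Lemma 3.1]{CF1}, with the full velocity in place of its diffusive part. The lower bound for $L$ goes back to \cite{CL1}. The last step, bounding $\Lambda(u)$ through the $L^1$ norm of its derivative, is that of \cite{BCFS}.

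\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$ and omit $dx$ in integrals. We often use $\|f\|_1\le\|f\|_2\le\|f\|_\infty$ and
\begin{equation}\label{osc}
\max_{[0,1]} f\le\io f+\|f_x\|_1\qquad\text{for } f\in C^1[0,1],
\end{equation}
which holds because $f$ attains its mean value.

Two standard facts are quoted: local solvability and Schauder regularity. For the first see \cite{CL1,BCMR}; it is recalled in this form in \cite[Lemma 2.3]{CF1}.

\begin{prop}\label{local}
Assume {\rm(A0)}, and let $u_0,v_0\in W^{1,\infty}(0,1)$ be nonnegative with $u_0\not\equiv0$. Then \eqref{eq} has a unique maximal classical solution
\[
u,v\in C([0,T)\times[0,1])\cap C^{1,2}((0,T)\times[0,1]),\qquad 0<T\le\infty.
\]
For $0<t<T$ it satisfies $u>0$, $v\ge0$ and $\io u=M:=\io u_0$. If $T<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(0,1)}$ is unbounded as $t\nearrow T$.
\end{prop}

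If $u_0\equiv0$, then $u\equiv0$ and $v_t=v_{xx}-v$, so Theorem \ref{main} is trivial. In Sections 2--4, $(u,v)$ is therefore the solution from Proposition \ref{local}, and all computations take place at times $t\in(0,T)$.

\begin{rem}\label{reg}\rm
The computations are legitimate because $u_x$, $v_x$ and $v_t$ also belong to $C^{1,2}((0,T)\times[0,1])$. This follows from interior Schauder theory \cite[Chapter 3]{Friedman}, which we use in the following form. Let $z\in C^{1,2}$ solve $z_t=Az_{xx}+f$, with $A>0$ and $f$ locally H\"older continuous. Then $z_t$ and $z_{xx}$ are locally H\"older continuous. If so are $\partial A$ and $\partial f$, where $\partial$ is $\partial_x$ or $\partial_t$, then so are $(\partial z)_t$ and $(\partial z)_{xx}$.

Even reflection makes $x=0,1$ interior points, and $u,v,u_x,v_x$ are locally H\"older continuous since $u,v\in C^{1,2}$. Apply the statement first to $v$ with $\partial=\partial_x$. Next apply it to $z=\Lambda(u)$, which solves $z_t=a(u)z_{xx}-a(u)(uv_x)_x$. This shows that $u_t$ and $u_{xx}$ are locally H\"older continuous and then, with $\partial=\partial_x$, that $u_x=z_x/a(u)\in C^{1,2}$. Finally apply it to $v$ with $\partial=\partial_t$.
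\end{rem}

Define $b$ on $(0,\infty)$ by $b''(s)=a(s)/s$ and $b(1)=b'(1)=0$. By convexity, $b\ge0$. In terms of the velocity
\[
w:=(v-b'(u))_x=v_x-\frac{a(u)}{u}u_x,
\]
the first equation of \eqref{eq} reads
\begin{equation}\label{cont}
u_t+(uw)_x=0,\qquad\text{with } w=0 \text{ at } x=0,1.
\end{equation}
The classical Lyapunov functional and its dissipation rate are
\[
L(t):=\io\Big(b(u)-uv+\frac12v^2+\frac12v_x^2\Big),\qquad D(t):=\io uw^2+\io v_t^2.
\]

\begin{lem}\label{lyap}
We have $L'=-D$ and $L\ge-M^2$.
\end{lem}

\begin{proof}
Integration by parts and \eqref{cont} give
\[
L'=\io(b'(u)-v)u_t+\io(-u+v-v_{xx})v_t=-\io uw^2-\io v_t^2.
\]
The lower bound holds because $b\ge0$ and, by \eqref{osc},
\[
\io uv\le M(\|v\|_2+\|v_x\|_2)\le M^2+\frac12\|v\|_2^2+\frac12\|v_x\|_2^2.\qedhere
\]
\end{proof}

\section{Main estimates}

The aim of this section is a time-independent bound for $D$. We first note that $D$ controls the flux and the gradient of the signal.

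\begin{prop}\label{static}
We have $\|uw\|_1\le\sqrt{MD}$ and $\|v_x\|_\infty\le M+\sqrt D$.
\end{prop}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. Since $v\ge0$, we have $-v_{xx}\le u+|v_t|$. Integrating this over $(0,x)$ and over $(x,1)$ gives $\mp v_x(t,x)\le M+\|v_t\|_1\le M+\sqrt D$.
\end{proof}

The whole proof rests on the following identity.

\begin{lem}\label{identity}
The dissipation rate satisfies
\begin{equation}\label{key}
\frac12D'+\io ua(u)w_x^2+\io v_t^2+\io(v_{xt}-uw)^2=\io uw^2(v+v_t).
\end{equation}
\end{lem}

\begin{proof}
Put $q:=(b'(u))_x=a(u)u_x/u$. Multiplying \eqref{cont} by $a(u)/u$ gives $(b'(u))_t+wq=-a(u)w_x$. Differentiating in $x$, we get
\[
q_t+wq_x=-(a(u)w_x)_x-qw_x=-\frac1u\,(ua(u)w_x)_x.
\]
Since $w=v_x-q$, this is the momentum equation
\[
u(w_t+ww_x)=(ua(u)w_x)_x+u(v_{xt}+wv_{xx}).
\]
By \eqref{cont}, $\frac12\frac{d}{dt}\io uw^2=\io uw(w_t+ww_x)$. Testing the momentum equation with $w$ therefore yields
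\begin{equation}\label{kin}
\frac12\frac{d}{dt}\io uw^2+\io ua(u)w_x^2=\io uw\,v_{xt}+\io uw^2v_{xx}.
\end{equation}
The second equation of \eqref{eq} gives $v_{tt}=v_{xxt}-v_t-(uw)_x$. We test this with $v_t$ and use $v_{xt}=w=0$ at $x=0,1$ to obtain
\begin{equation}\label{sig}
\frac12\frac{d}{dt}\io v_t^2+\io v_t^2+\io v_{xt}^2=\io uw\,v_{xt}.
\end{equation}
Now add \eqref{kin} and \eqref{sig}, and substitute $v_{xx}=(v+v_t)-u$. The terms $v_{xt}^2$, $-2uw\,v_{xt}$ and $u^2w^2$, collected on the left, form the square in \eqref{key}.
\end{proof}

The diffusion appears explicitly in \eqref{key} only in a nonnegative term on the left, which we now discard.

\begin{lem}\label{mono}
Let $K:=5M+3$. Then $\log(1+D)+KL$ is nonincreasing on $(0,T)$.
\end{lem}

\begin{proof}
Let $R:=\|v_{xt}-uw\|_2$. The function $v+v_t=v_{xx}+u$ has integral $M$, and its $x$-derivative is $v_x+uw+(v_{xt}-uw)$. By \eqref{osc}, Proposition \ref{static} and Young's inequality,
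\[
v+v_t\le M+(M+\sqrt D)+\sqrt{MD}+R\le\frac{5M+1}{2}+D+R.
\]
We insert this into \eqref{key}. Since $\io uw^2\le D$ and $2DR-2R^2\le\frac12D^2$, we find
\[
D'\le(5M+1+2D)D+2DR-2R^2\le KD(1+D).
\]
Thus $(\log(1+D))'\le KD=-KL'$.
\end{proof}

\section{Uniform boundedness}

It remains to pass from $D$ to the solution itself. This is the only step that uses (A2).

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t_0\in(0,T)$. By Lemmas \ref{mono} and \ref{lyap},
\[
1+D(t)\le(1+D(t_0))\,e^{K(L(t_0)+M^2)}\qquad\text{for } t_0\le t<T.
\]
At each time $u$ takes the value $M$ somewhere, and $(\Lambda(u))_x=uv_x-uw$. Hence Proposition \ref{static} gives
\begin{equation}\label{final}
\Lambda(u)-\Lambda(M)\le M\|v_x\|_\infty+\|uw\|_1\le M^2+(M+\sqrt M)\sqrt D.
\end{equation}
By (A2), $u$ is bounded on $[t_0,T)\times[0,1]$. Moreover $\io v=M-\io v_t\le M+\sqrt D$, so Proposition \ref{static} and \eqref{osc} show that $v_x$ and $v$ are bounded there too. Proposition \ref{local} now implies $T=\infty$. On $[0,t_0]\times[0,1]$ the solution is bounded by continuity.
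\end{proof}

\section{Parabolic-elliptic case}

The same argument applies to
\begin{equation}\label{ell}
\left\{\begin{array}{ll}
u_t=(a(u)u_x-uv_x)_x & \text{in } (0,T)\times(0,1),\\
0=v_{xx}-v+u & \text{in } (0,T)\times(0,1),\\
u_x=v_x=0 & \text{on } (0,T)\times\{0,1\}.
\end{array}\right.
\end{equation}
For this system, global existence in the critical case was proved in \cite{CF2}, and boundedness under (A0)--(A2) in \cite[Theorem 5.1]{BCFS}. Again (A1) can be omitted.

\begin{theo}
Assume {\rm(A0)} and {\rm(A2)}, and let $0<T\le\infty$. Let $u,v\in C([0,T)\times[0,1])\cap C^{1,2}((0,T)\times[0,1])$ solve \eqref{ell}, with $u>0$ for $t>0$. Then $u$ and $v$ are bounded on $[0,T)\times[0,1]$.
\end{theo}

\begin{proof}
Keep $M$, $w$ and $L$ as before, and set $D:=\io uw^2$. The maximum principle gives $v\ge0$. The bootstrap for $u$ in Remark \ref{reg} still applies, since $v_{xxx}=v_x-u_x$, and $v_t$ solves the Neumann problem for $-v_{xxt}+v_t=u_t$.

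Lemma \ref{lyap} holds with the same proof, and the proof of Proposition \ref{static} gives $\|uw\|_1\le\sqrt{MD}$ and $\|v_x\|_\infty\le M$. As $\io v=M$, \eqref{osc} yields $v\le2M$. Formula \eqref{kin} is unchanged, and \eqref{sig} holds without its first term. Adding them and substituting $v_{xx}=v-u$, we get
\[
\frac12D'+\io ua(u)w_x^2+\io v_t^2+\io(v_{xt}-uw)^2=\io uw^2v\le2MD.
\]
Hence $D+4ML$ is nonincreasing, and $D$ is bounded on $[t_0,T)$ for any $t_0\in(0,T)$. Inequality \eqref{final}, (A2) and continuity on $[0,t_0]\times[0,1]$ finish the proof.
\end{proof}

\end{document}
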